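\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\interior}{\operatorname{int}}

\begin{document}

\title[Bounded components of the escaping set]{A short construction of bounded components\\ of the escaping set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F10; Secondary 30D05, 30E10.}
\keywords{Escaping set, Eremenko's conjecture, Arakelyan's theorem}

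\begin{abstract}
Mart\'i-Pete, Rempe and Waterman disproved Eremenko's conjecture by showing that every full plane continuum is a connected component of the escaping set of some transcendental entire function. We give a short proof of their theorem. The auxiliary system of expanding strips is removed by letting the continuum retrace an earlier part of the construction, and a single logarithm replaces the Riemann maps. The same induction also yields their theorem on wandering compacta.
\end{abstract}

\maketitle

\section{Introduction}

In 1989, Eremenko~\cite{E} began the systematic study of the \emph{escaping set}
\[ I(f) := \{z\in\C\colon f^n(z)\to\infty \text{ as } n\to\infty\} \]
of a transcendental entire function $f$. Having shown that its closure has no bounded component, he suggested the following.

\begin{conjecture}[Eremenko's conjecture]
If $f$ is a transcendental entire function, then $I(f)$ has no bounded connected component.
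\end{conjecture}

Rippon and Stallard proved that $I(f)$ always has an unbounded component~\cite{RS05} and that $I(f)\cup\{\infty\}$ is connected~\cite{RS11}; many related results are surveyed in~\cite{BR}. Nevertheless the conjecture is false, as Mart\'i-Pete, Rempe and Waterman showed in a strong form \cite[Theorem~1.2]{MRW}. A compact subset of $\C$ is called \emph{full} if it does not separate the plane.

\begin{thm}[Prescribed components of the escaping set]\label{thm:main}
Every non-empty, compact, connected and full set $X\subseteq\C$ is a connected component of $I(f)$ for some transcendental entire function~$f$.
\end{thm}

Our purpose is to give a simpler proof. We keep the strategy of~\cite{MRW}. A ray is attached to $X$, and the resulting set $K$ is enclosed by unbounded curves whose points have bounded orbits. The set $X$ is made to escape, while points of the ray arbitrarily close to $X$ do not. The function is obtained by infinitely many applications of Arakelyan's theorem. Approximation was introduced into the subject by Eremenko and Lyubich~\cite{EL}, and its inductive use to realise a prescribed shape is due to Boc Thaler~\cite{BT}.

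The difficulty is to bring a point of the ray back to a bounded set while $X$ stays far away, and then to move all of $K$ to a region where the function can still be chosen freely. In \cite[Section~4]{MRW}, this transport is provided by a \emph{scaffolding} of infinitely many strips that are mapped over one another. The set $K$ is fed into it by Riemann maps, which are controlled using hyperbolic geometry, Schwarz reflection and Carath\'eodory kernel convergence \cite[Section~7]{MRW}. The same authors recently sketched a simpler variant for the case where $X$ is a point~\cite{MRW26}. It retains the strips and the hyperbolic geometry, and relies on a theorem from~\cite{RS11} about harmonic measure on the boundaries of wandering domains.

We use none of these tools, and treat all $X$ at once. There are three changes.
\begin{enumerate}[(1)]
\item \emph{No scaffolding is needed.} At each stage, some iterate already carries a neighbourhood of $K$ into the free region. This neighbourhood contains a thin half-strip $V$ beside the ray. We send $K$ into $V$, and the same iterate carries it out again. The idea of retracing an orbit is related to the oscillating wandering domain of \cite[Example~1]{EL}, which repeatedly follows a chain of discs. Here the route is supplied by $K$ itself.
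\item \emph{The map into $V$ is explicit.} Up to an affine map, it is $z+\log(z-q)$, with $q$ just below the ray.
\item \emph{One estimate controls the approximation.} By working with bi-Lipschitz maps, we can replace \cite[Lemmas~2.3 and~2.5, Corollary~2.7]{MRW} by one short lemma.
\end{enumerate}

The same induction gives the other general realisation theorem of that paper, \cite[Theorem~1.7]{MRW}, from which its Lakes of Wada examples follow.

\begin{thm}[Prescribed wandering compacta]\label{thm:compacta}
Suppose that $Y\subseteq\C$ is compact and full, and that $Z_I$ and $Z_{BU}$ are disjoint, at most countable subsets of $Y$ that do not meet a common component of $\interior(Y)$. Then some transcendental entire function $f$ has the following properties. The sets $f^n(Y)$, $n\geq0$, are pairwise disjoint, $\partial Y$ lies in the Julia set, and the components of $\interior(Y)$ are wandering domains. Moreover, $Z_I\subseteq I(f)$, while the points of $Z_{BU}$ have unbounded orbits but do not escape.
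\end{thm}

\subsection*{Notation}
We write $D(z,r)$ for the open disc with centre $z$ and radius $r$, and $\DD:=D(0,1)$. For $E\subseteq\C$ and $\delta>0$, we call $E(\delta):=\{z\colon \dist(z,E)<\delta\}$ a \emph{uniform neighbourhood} of $E$. A map $g$ is \emph{bi-Lipschitz} on $E$, with constant $C\geq 1$, if $|z-w|/C\leq |g(z)-g(w)|\leq C|z-w|$ for all $z,w\in E$.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} contains the two facts on approximation that we need. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Section~\ref{sec:compacta} concerns only Theorem~\ref{thm:compacta}.

\section{Preliminaries on approximation}\label{sec:prelim}

For the following classical result, see~\cite{A} or \cite[Chapter~IV, \S2]{G}.

\begin{thm}[Arakelyan's theorem]\label{thm:arakelyan}
Suppose that $A\subseteq\C$ is closed, and that $\Ch\setminus A$ is connected and is locally connected at $\infty$. Then every continuous function on $A$ that is holomorphic in $\interior(A)$ is a uniform limit on $A$ of entire functions.
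\end{thm}

The hypotheses hold for any closed set $A$ with the following property.
\begin{enumerate}
\item[$(*)$] $\partial A$ consists of finitely many pairwise disjoint, piecewise smooth simple curves, each tending to $\infty$ in both directions.
\end{enumerate}
Indeed, to join $z\notin A$ to $\infty$, move radially outwards and, if about to hit a boundary curve, run alongside that curve instead. Each curve meets a given disc only within a compact subarc. So if $|z|$ is large, one of the two directions gives a path that avoids the disc.

\begin{lem}[Stability of bi-Lipschitz iterates]\label{lem:stable}
Let $A,E\subseteq\C$, $g\colon A\to\C$ and $\delta>0$. Suppose that $g,g^2,\dots,g^n$ are defined, holomorphic and bi-Lipschitz on $E(3\delta)$. Then there is $\eps>0$ such that, for every entire function $f$ with $|f-g|\leq\eps$ on $A$ and for $0\leq k\leq n$,
\begin{enumerate}[(i)]
\item $f^k(E(\delta))\subseteq g^k(E(3\delta))$;
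\item $|f^k-g^k|<1$ on $E(\delta)$;
\item $f^k$ is bi-Lipschitz on $E(\delta)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C$ be a common bi-Lipschitz constant, and let $t_k$ be the supremum of $|f^k-g^k|$ over $E(2\delta)$; thus $t_0=0$. Let $z\in E(2\delta)$. The set $g^k(D(z,\delta))$ is open and its boundary lies in $g^k(\partial D(z,\delta))$, so it contains $D(g^k(z),\delta/C)$. If $t_k<\delta/C$, it follows that
\begin{equation}\label{eqn:shadow}
f^k(z)=g^k(w)\quad\text{for some } w\in E(3\delta) \text{ with } |w-z|\leq Ct_k.
\end{equation}
For $k<n$, the point $f^k(z)$ therefore lies in $A$, and
\[ |f^{k+1}(z)-g^{k+1}(z)|\leq \eps+|g^{k+1}(w)-g^{k+1}(z)|\leq \eps+C^2t_k. \]
Hence a sufficiently small $\eps$ ensures that $t_k<\min\{1,\delta/(4C)\}$ for all $k\leq n$. This gives (ii) and, by~\eqref{eqn:shadow}, also (i).

Now put $u:=f^k-g^k$. For $z,z'\in E(\delta)$ we have
\[ |u(z')-u(z)|\leq \frac{2t_k}{\delta}|z'-z|\leq\frac{1}{2C}|z'-z|. \]
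The first inequality is trivial if $|z'-z|\geq\delta$, and otherwise is the Schwarz lemma in $D(z,\delta)$. So $f^k=g^k+u$ is bi-Lipschitz on $E(\delta)$.
\end{proof}

\section{Prescribed components of the escaping set}\label{sec:main}

Let $X$ be as in Theorem~\ref{thm:main}. Take a closed disc that contains $X$ and has a point of $X$ on its boundary. After an affine change of coordinates, we may assume that
\[ 0\in X\subseteq \overline{D(i/4,1/4)}. \]
Thus $X$ lies in the closed upper half-plane and meets the real axis only at $0$. Set
\[ K:=X\cup[0,\infty). \]

A \emph{sleeve} is a closed set $B$ with $K\subseteq\interior(B)$, bounded by a simple polygonal curve, such that $B\cap\{\re z\leq 1\}$ is compact and
\[ B\cap\{\re z\geq1\}=\{z\colon \re z\geq 1,\ |\im z|\leq s\} \]
for some $s>0$, its \emph{half-width}. Every sleeve contains a uniform neighbourhood of $K$. The converse is routine plane topology.

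\begin{lem}[Thin sleeves]\label{lem:sleeve}
For every $\delta>0$, the set $K(\delta)$ contains a sleeve.
\end{lem}

\begin{proof}
For $0<s<\min\{1/4,\delta/2\}$, let $P\subseteq K(\delta)$ be the union of the closed squares of the grid $s(\mathbb{Z}+i\mathbb{Z})$ that meet $K$. Let $B$ be the union of $P$ and its bounded complementary components, all of which lie in the square $Q:=[-1,1]^2$. The interior and the complement of $B$ are both connected, so the grid edges forming $\partial B$ make up one simple curve, and $B$ is a sleeve.

By Janiszewski's theorem \cite[\S1.1]{P}, two non-separating compact subsets of $\Ch$ with connected intersection have non-separating union. Applied to $X$ and $[0,\infty]$, this shows that $\C\setminus K$ is a domain. So the compact set $(Q\setminus K(\delta))\cup\{-2\}$ lies in a continuum disjoint from $K$. For small $s$, this continuum misses $P$, and hence $B$. Then $B\subseteq K(\delta)$.
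\end{proof}

The next lemma places $K$ in a thin half-strip, with a given point of the ray near the finite end and $X$ far from it.

\begin{lem}[Mapping $K$ into a half-strip]\label{lem:log}
Let $0<a<1/2$, $0<p\leq 1$ and $M>0$, and set
\begin{equation}\label{eqn:V}
V:=\{z\colon \re z\geq 2,\ a\leq \im z\leq 2a\}.
\end{equation}
Then there are $r>0$ and a holomorphic bi-Lipschitz map $\phi\colon K(r)\to V$ such that $|\phi(p)|\leq4$ and $|\phi|\geq M$ on $X$.
\end{lem}

\begin{proof}
For $0<r<1/2$, consider
\[ \psi(z):=z+\Log\Bigl(1+\frac{z-p}{2ir}\Bigr) \]
on the half-plane $\{\im z>-r\}\supseteq K(r)$. There the expression in brackets has real part greater than $1/2$. The derivative $\psi'(z)=1+1/(z-p+2ir)$ takes its values in the closed disc with centre $1-i/(2r)$ and radius $1/(2r)$, which omits $0$. Each difference quotient of $\psi$ is an average of $\psi'$ along a segment, so it lies in the same disc. Hence $\psi$ is bi-Lipschitz. (This is the classical Noshiro--Warschawski argument.)

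On $K(r)$ we have $\re z>-1$ and $|\im z|<1$, and so $\re\psi>-2$ and $|\im\psi|<3$. Furthermore $\psi(p)=p$, whereas $\re\psi\to+\infty$ uniformly on $X$ as $r\to0$, because $\dist(p,X)>0$. Thus $\phi:=3+3ai/2+a\psi/6$ is as required when $r$ is small.
\end{proof}

For $j\geq0$, define
\[ H_j:=\{z\colon\im z\leq 2j-1\},\qquad T_j:=\{z\colon|\im z-2j|<1\}\subseteq H_{j+1}\setminus H_j. \]
At stage $j$, our function will be almost determined on the half-plane $H_j$ (as in~\cite{MRW26}), and still free on $T_j$. Let $n_0:=0$ and $n_{j+1}:=2n_j+2$. Fix a sequence $(p_j)_{j=0}^\infty$ in $(0,1]$ that takes each of the values $1,1/2,1/3,\dots$ infinitely often.

\begin{prop}\label{prop:main}
There are an entire function $f$ and sleeves $B_j\subseteq K(1/(j+2))$, with boundaries $\Gamma_j$, such that, for all $j\geq0$,
\begin{enumerate}[(a)]
\item $f(H_0)\subseteq\overline{D(-2i,1)}\subseteq H_0$;\label{it:trap}
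\item $f^{n_j+1}(\Gamma_j)\subseteq H_0$;\label{it:barrier}
\item $|f^{n_j+1}(p_j)|\leq5$;\label{it:return}
\item $|f^k|\geq j$ on $X$ for $n_j<k\leq n_{j+1}$.\label{it:escape}
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}, using Proposition~\ref{prop:main}]
By~\ref{it:escape}, $X\subseteq I(f)$. So $f$ is non-constant and, being bounded on a half-plane, it is transcendental. Let $X'$ be the component of $I(f)$ that contains $X$.

By~\ref{it:trap} and~\ref{it:barrier}, no point of $\Gamma_j=\partial B_j$ escapes. Hence $X'\subseteq\bigcap_j B_j=K$. By~\ref{it:return}, none of the points $1/m$ escapes. The component of $K\setminus\{1/m\}$ containing $X$ is $X\cup[0,1/m)$, so $X'$ lies in this set for every $m\geq1$. Therefore $X'=X$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Call an entire function $f$ \emph{$j$-admissible} if, for some $\delta>0$, the iterates $f^k$ with $0\leq k\leq n_j$ are bi-Lipschitz on $K(\delta)$ and
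\begin{equation}\label{eqn:admissible}
f^k(K(\delta))\subseteq H_j\quad(0\leq k<n_j),\qquad f^{n_j}(K(\delta))\subseteq T_j.
\end{equation}
We construct $j$-admissible functions $f_j$ inductively. Since $K(1/2)\subseteq T_0$, we may begin with the constant $f_0:=-2i$.

Suppose that $f_j$ has been constructed, and take a corresponding $\delta\leq1/(j+2)$. Write $n:=n_j$ and $F:=f_j^{n}|_{K(\delta)}$.

\smallskip\noindent\emph{Step 1: three subsets of $K(\delta)$.}
By Lemma~\ref{lem:sleeve}, there are sleeves $B''\supseteq B_j\supseteq B'$ in $K(\delta)$, each containing the next in its interior. The set
\[ G:=B''\setminus\interior(B') \]
contains a uniform neighbourhood of $\Gamma_j:=\partial B_j$. Let $V\subseteq\interior(B')$ be the half-strip~\eqref{eqn:V}, where $a$ is one third of the half-width of $B'$. As bi-Lipschitz maps tend to $\infty$ at $\infty$, there is $M>0$ such that
\begin{equation}\label{eqn:M}
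|f_j^k(z)|\geq j+1\quad\text{whenever } z\in V,\ |z|\geq M \text{ and } 0\leq k\leq n.
\end{equation}
Let $\phi\colon K(r)\to V$ be given by Lemma~\ref{lem:log}, for this $M$ and $p=p_j$. Both $V$ and $G$ have positive distance from $K$, so we may choose a sleeve $L\subseteq K(r)\cap K(\delta)$ that misses them. Thus $L$, $V$ and $G$ are pairwise disjoint closed subsets of $K(\delta)\subseteq T_0$.

\smallskip\noindent\emph{Step 2: the model map.}
Set
\[ A_j:=H_j\cup F(L)\cup F(V)\cup F(G)\subseteq H_{j+1}. \]
Since $F$ is conformal and bi-Lipschitz, with values in $T_j$, these four sets are closed and pairwise disjoint, and $A_j$ satisfies~$(*)$. Define $g=g_j\colon A_j\to\C$ by $g:=f_j$ on $H_j$ and
\[ g(F(z)):=\begin{cases}
\phi(z), & z\in L,\\
z+2(j+1)i, & z\in V,\\
z-2i, & z\in G.
\end{cases} \]
Then $g$ is continuous, and holomorphic in $\interior(A_j)$. By~\eqref{eqn:admissible}, $g^k=f_j^k$ on $K(\delta)$ for $k\leq n$. Consequently,
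\begin{align}
g^{n+1}(z)&=z-2i\in H_0 && (z\in G),\label{eqn:G}\\
g^{n+1+k}(z)&=f_j^k(\phi(z)) && (z\in L,\ 0\leq k\leq n),\label{eqn:retrace}\\
g^{2n+2}(z)&=\phi(z)+2(j+1)i\in T_{j+1} && (z\in L).\label{eqn:arrive}
\end{align}
So the first $n+1$ iterates of $g$ are holomorphic and bi-Lipschitz on $\interior(G)$, and the first $2n+2=n_{j+1}$ are so on $\interior(L)$. Moreover, $g^k(L)\subseteq A_j\subseteq H_{j+1}$ for $k<n_{j+1}$. By \eqref{eqn:M}, \eqref{eqn:retrace}, \eqref{eqn:arrive} and the choice of $\phi$,
\begin{equation}\label{eqn:sizes}
|g^{n+1}(p_j)|\leq4,\qquad\text{and}\qquad |g^k|\geq j+1 \text{ on } X \text{ for } n<k\leq 2n+2.
\end{equation}

\smallskip\noindent\emph{Step 3: approximation.}
Apply Lemma~\ref{lem:stable} twice: to $E=\Gamma_j$, with a uniform neighbourhood inside $G$, and to $E=K$, with one inside $L$. In view of \eqref{eqn:G}--\eqref{eqn:sizes}, we obtain $\eps_j>0$ with the following property.
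\begin{enumerate}
\item[$(**)$] Every entire function $f$ with $|f-g_j|\leq2\eps_j$ on $A_j$ is $(j+1)$-admissible and satisfies \ref{it:barrier}, \ref{it:return} and~\ref{it:escape} for this $j$.
\end{enumerate}
We may require that $\eps_0\leq1/2$, and that $\eps_j\leq\eps_{j-1}/2$ if $j\geq1$. Theorem~\ref{thm:arakelyan} provides an entire function $f_{j+1}$ with $|f_{j+1}-g_j|\leq\eps_j$ on $A_j$. It is $(j+1)$-admissible by~$(**)$, so the induction continues.

\smallskip\noindent\emph{Step 4: the limit.}
We have $|f_{j+1}-f_j|\leq\eps_j$ on $H_j$, and these half-planes exhaust $\C$. Hence $(f_j)$ converges locally uniformly to an entire function $f$. Since $A_j\subseteq H_m$ for all $m>j$,
\[ |f-g_j|\leq\sum_{m\geq j}\eps_m\leq2\eps_j\quad\text{on } A_j. \]
By~$(**)$, claims \ref{it:barrier}--\ref{it:escape} hold for every $j$. Taking $j=0$ gives $|f+2i|\leq1$ on $H_0$, which is~\ref{it:trap}.
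\end{proof}

\section{Prescribed wandering compacta}\label{sec:compacta}

To prove Theorem~\ref{thm:compacta}, we need only make different choices in Step~1. If $Z_{BU}$ is empty, add a new point to both $Y$ and $Z_{BU}$. We may assume that $Y\subseteq D(0,1/4)$, and now set $K:=Y\cup[1,\infty)$.

Being compact and full, $Y$ has decreasing neighbourhoods $U_m\subseteq D(0,1/2)$ with $\bigcap_m\overline{U_m}=Y$, each a finite union of polygonal Jordan domains with disjoint closures. The following substitute for Lemma~\ref{lem:log} does use Riemann maps; its proof is adapted from \cite[Sections~5 and~9]{MRW}.

\begin{lem}[Moving finitely many points far away]\label{lem:finite}
Let $V$ be as in~\eqref{eqn:V}, let $p\in Z_{BU}$ and $M>0$, and let $W\subseteq Z_I$ be finite. Then there are $r>0$ and a holomorphic bi-Lipschitz map $\phi\colon K(r)\to V$ such that $|\phi(p)|\leq4$ and $|\phi|\geq M$ on $W$.
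\end{lem}

\begin{proof}
Let $\Omega_m$ be the component of $U_m$ containing $p$, and let $\pi_m\colon\Omega_m\to\DD$ be a conformal isomorphism with $\pi_m(p)=0$. After passing to a subsequence, $W':=W\cap\Omega_m$ is independent of $m$, the limit $\xi_w:=\lim\pi_m(w)$ exists for each $w\in W'$, and $\pi_m^{-1}$ converges locally uniformly to a holomorphic map $u\colon\DD\to Y$. If $|\xi_w|<1$, then $u(\DD)$ would be a domain in $Y$ containing $p$ and $w$, contrary to hypothesis. So $|\xi_w|=1$.

Let $V'$ and $V''$ be the half-strips forming the lower and upper thirds of $V$. There is a univalent map $\psi\colon\DD\to V'$ with $\re\psi(0)=3$ that tends to $\infty$ at every $\xi_w$. This is clear if $W'=\emptyset$. Otherwise, identify $\DD$ with the upper half-plane so that each $\xi_w$ becomes a real number $x_w$, and consider
\[ z\mapsto-\frac{1}{\#W'}\sum_{w\in W'}\Log(z-x_w). \]
This map is univalent, as its derivative has positive imaginary part. It takes values in the strip $\{-\pi<\im z<0\}$, and its real part tends to $+\infty$ at each $x_w$. Composing with a suitably normalised conformal map of the strip onto $\interior(V')$ gives $\psi$.

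Fix $m$ so large that $\phi:=\psi\circ\pi_m$ satisfies $|\phi|\geq M$ on $W'$. Outside $\Omega_m$, let $\phi$ be an affine map taking $K(1/2)$ into $V''\cap\{\re z>M\}$. For small $r$, the set $K(r)\cap\Omega_m$ is relatively compact in $\Omega_m$, so $\phi$ is bi-Lipschitz on it, as well as on $K(r)\setminus\Omega_m$. These two pieces are a positive distance apart, as are their images, and the first is bounded. Hence $\phi$ is bi-Lipschitz on $K(r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compacta}]
Let $(p_j)$ be a sequence in $Z_{BU}$ that visits each of its points infinitely often, and let $(W_j)$ be finite sets increasing to $Z_I$. We follow the proof of Proposition~\ref{prop:main}, with $W_j$ in place of $X$ at stage $j$, and with these choices in Step~1.
\begin{itemize}
\item $\Gamma_j\subseteq Y(\delta)\setminus Y$ is a finite set with $\partial Y\subseteq\Gamma_j(\delta)$, and $G\subseteq Y(\delta)\setminus Y$ is a union of disjoint closed discs centred at its points.
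\item $V$ is given by~\eqref{eqn:V} with $a=\delta/3$, the number $M$ by~\eqref{eqn:M}, and $\phi$ by Lemma~\ref{lem:finite} with $p=p_j$ and $W=W_j$.
\item $L\subseteq (K(r)\cap K(\delta))\setminus(V\cup G)$ is the disjoint union of some $\overline{U_m}$ and a thin closed half-strip whose interior contains $[1,\infty)$.
\end{itemize}
Now $A_j$ is the disjoint union of a set satisfying~$(*)$ and finitely many closed Jordan domains. Paths can be diverted around the latter, so Theorem~\ref{thm:arakelyan} still applies. Steps 2--4 are otherwise unchanged. They yield an entire function $f$ that is $j$-admissible for every $j$ and satisfies \ref{it:trap}--\ref{it:escape}, with $W_j$ in place of $X$.

Thus $Z_I\subseteq I(f)$ and $Z_{BU}\cap I(f)=\emptyset$. By~\eqref{eqn:admissible}, all points of $Y$ have unbounded orbits, and $f$ is transcendental as before. If $f^k(Y)$ met $f^l(Y)$, where $k<l\leq n_j$, then $f^{n_j-l+k}(Y)\subseteq H_j$ would meet $f^{n_j}(Y)\subseteq T_j$, which is impossible.

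The orbits of points of $Y$ omit $H_0$ by~\ref{it:trap}, so $\interior(Y)$ lies in the Fatou set by Montel's theorem. Every point of $\partial Y$ is a limit of points of $\bigcup_j\Gamma_j$, whose orbits eventually stay in $\overline{D(-2i,1)}$. So $\partial Y$ lies in the Julia set. Finally, if $U$ is a component of $\interior(Y)$, then $\partial f^k(U)\subseteq f^k(\partial U)$ lies in the Julia set for all $k\geq0$. The pairwise disjoint domains $f^k(U)$ are therefore Fatou components, and $U$ is a wandering domain.
\end{proof}

\end{document}
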